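\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\def\GeV{{\rm GeV}}
\def\dah{\Delta\alpha_{\rm had}^{(5)}(M_Z^2)}
\def\dal{\Delta\alpha^{uds}(-Q_0^2)}

\begin{document}

\begin{center}
{\Large\bf $\alpha(M_Z^2)$ re-evaluated using the Euclidean windows\\[1mm]
of $(g-2)_\mu$}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a new Standard Model prediction for the hadronic contribution to the
running of the QED coupling. It rests on a sum rule which expresses the
light-quark contribution at the space-like scale $4\ \GeV^2$ through four
Euclidean-time windows of $g-2$ of the muon. These windows are known very
precisely from lattice QCD. The remainder of the sum rule is only $0.2\%$, and
in the resonance region it is bounded using the positivity of the spectral
function, without a model for its shape. In the perturbative evolution to the
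$Z$ pole we halve the sensitivity to $\alpha_s$ by fixing the charm mass at
$3$~GeV. We obtain $\dah=(278.18\pm0.28)\cdot10^{-4}$ and
$\alpha(M_Z^2)^{-1}=128.917\pm0.004$. The error is five times smaller than that
of Hagiwara {\it et al.}\ (2011), and $1.7$ times smaller than that of the most
precise direct lattice determination.
\end{abstract}

\section{Introduction}

The QED coupling at the $Z$ pole, $\alpha(M_Z^2)$, and the anomalous magnetic
moment of the muon, $a_\mu$, are central to precision tests of the Standard
Model (SM). Both predictions are limited by the hadronic vacuum polarisation
(HVP). In terms of the hadronic ratio $R(s)$,
\begin{equation}
a_\mu^{\rm had,\,LO\,VP}=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2
 \int\frac{{\rm d}s}{s^2}\,R(s)\,\hat K(s)\,,\qquad
\Delta\alpha_{\rm had}(-Q^2)=\frac{\alpha}{3\pi}
 \int\frac{{\rm d}s}{s^2}\,R(s)\,\frac{sQ^2}{s+Q^2}\,,
\label{eq:disp}
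\end{equation}
where
$\hat K(s)=3\int_0^1{\rm d}u\,u^2(1-u)/(1-u+u^2m_\mu^2/s)$.
From a compilation of $e^+e^-$ data, Hagiwara, Liao, Martin, Nomura and Teubner
\cite{HLMNT} found $a_\mu^{\rm had,\,LO\,VP}=(694.9\pm4.3)\cdot10^{-10}$ and
$\dah=(276.26\pm1.38)\cdot10^{-4}$. Later compilations \cite{DHMZ,KNT} reduced
the second error to about $1\cdot10^{-4}$. Further progress along this route is
hampered by the conflict between CMD-3 \cite{CMD3} and earlier measurements in
the $2\pi$ channel, and lattice QCD has taken the lead \cite{WP25}.

For $g-2$ the most precise result is now
$a_\mu^{\rm had,\,LO\,VP}=(715.1\pm3.4)\cdot10^{-10}$ from BMW/DMZ \cite{BMW}.
For the running coupling, the best direct calculation is that of the Mainz group
\cite{Mainz,MainzL},
\begin{equation}
\dah=(278.21\pm0.34_{\rm lat}\pm0.35_{\rm pQCD})\cdot10^{-4}\,.
\label{eq:mainz}
\end{equation}
Erler and Ferro-Hern\'andez \cite{EF} had earlier obtained an error of
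$0.63\cdot10^{-4}$, or $0.4\cdot10^{-4}$ with the world average of $\alpha_s$.
To do so they assumed that a lattice error quoted at $Q^2=1\ \GeV^2$ also holds
at $4\ \GeV^2$. The target for FCC-ee is $0.3\cdot10^{-4}$. The route to it
proposed in \cite{MainzL} is a new lattice calculation with half the present
error, extended to $Q^2\approx20\ \GeV^2$.

The purpose of this work is to reach that precision with results that already
exist. The most accurately computed HVP quantities are the Euclidean windows of
$a_\mu$ \cite{RBC}. We show that one fixed combination of the standard windows
reproduces the second kernel in (\ref{eq:disp}) almost exactly at
$Q^2=Q_0^2\equiv4\ \GeV^2$, a scale from which perturbative QCD (pQCD) can take
over.

Several of the underlying ideas are due to others. Splitting the running at a
space-like scale was proposed in \cite{EJKV}, and we take the perturbative
evolution from \cite{EF}. Approximating a spectral weight by Euclidean kernels
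is the method of \cite{HLT}. Combinations of windows and related sum rules have
been used to localise the differences between lattice and $e^+e^-$ results
\cite{Colangelo,Boito,Davier23}, and the link between shifts in $a_\mu$ and in
$\Delta\alpha$ was studied in \cite{PMS,deRafael}. To our knowledge the sum rule
(\ref{eq:final}), the bound on its remainder and the resulting determination of
$\dah$ are new. We do not improve on \cite{BMW} for $a_\mu$ itself, which is one
of our inputs.

In section \ref{sec:vp} we derive the sum rule and control its remainder. The
window values are collected in section \ref{sec:gm2}. Section \ref{sec:delal}
gives our prediction for $\dah$ and compares it with other evaluations, and
section \ref{sec:sum} contains our conclusions. No new simulation is involved.
All numbers follow from the cited inputs and the formulae below.

\section{Hadronic Vacuum Polarisation Contributions}
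\label{sec:vp}

In this section $R(s)\geq0$ is the spectral function of the $u,d,s$ part of the
electromagnetic current, and $E=\sqrt s$. Charm and bottom are added in section
\ref{sec:delal}.

\subsection{Combination of windows}

In the time-momentum representation \cite{BM}, the contribution of a window
$\Theta_W(t)$ to $a_\mu$ is
\begin{equation}
a_W=\frac{\alpha^2m_\mu^2}{9}\int_0^\infty{\rm d}t\,t^4\kappa(m_\mu t)\,
\Theta_W(t)\,G(t)\,,\qquad
G(t)=\frac1{12\pi^2}\int_0^\infty{\rm d}E\,E^2R\,e^{-Et}\,.
\end{equation}
With $j_0(z)=\sin z/z$ and $\ell=\ln z+\gamma_E$, the kernel is
\cite{BM,DellaMorte}
\begin{align}
\kappa(z)&=\frac{36}{z^2}\int_0^1{\rm d}u\,(1-u)
 \Big[1-j_0^2\Big(\frac{zu}{2\sqrt{1-u}}\Big)\Big]\nonumber\\
&=1+\frac{120\ell-169}{600}\,z^2+\frac{210\ell-401}{9800}\,z^4
 +\frac{360\ell-787}{324000}\,z^6+\dots
\label{eq:kappa}
\end{align}
Let $\theta_\tau(t)=[1+e^{-2(t-\tau)/\Delta}]^{-1}$ with $\Delta=0.15$ fm. We
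use the short-distance, intermediate, long-distance and tail windows of
\cite{RBC,BMW},
\begin{equation}
\Theta_{\rm SD}=1-\theta_{0.4}\,,\quad
\Theta_{\rm ID}=\theta_{0.4}-\theta_{1.0}\,,\quad
\Theta_{\rm LD}=\theta_{1.0}-\theta_{2.8}\,,\quad
\Theta_{\rm T}=\theta_{2.8}\,,
\end{equation}
with $\tau$ in fm. Note that our LD window ends at $2.8$ fm. The four $a_W$ add
up to the full light-quark contribution $a_{\rm tot}$. All integrands are
positive, so the order of integration can be exchanged:
\begin{equation}
a_W=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2\int\frac{{\rm d}s}{s^2}\,R\,k_W\,,
\qquad
k_W(E)=\frac{E^5}{24}\int_0^\infty{\rm d}t\,t^4\kappa\,\Theta_W\,e^{-Et}\,,
\qquad\sum_Wk_W=\hat K\,.
\label{eq:kW}
\end{equation}
Now write $h=sQ_0^2/(s+Q_0^2)$ and, for any constants $c_W$, define
$r=h-\sum_Wc_Wk_W$. Comparison of (\ref{eq:disp}) and (\ref{eq:kW}) gives the
exact identity
\begin{equation}
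\dal=N\sum_Wc_Wa_W+\frac{\alpha}{3\pi}\int\frac{{\rm d}s}{s^2}\,R\,r\,,\qquad
N=\frac{3\pi}{\alpha m_\mu^2}=115\,691\ \GeV^{-2}\,.
\label{eq:sumrule}
\end{equation}
This is useful if $r$ can be made small without large cancellations between the
terms. We choose
\begin{equation}
(c_{\rm SD},\,c_{\rm ID},\,c_{\rm LD},\,c_{\rm T})
=(3.830,\ 0.981,\ 0.189,\ 0.009)\ \GeV^2\,.
\label{eq:c}
\end{equation}
These coefficients were adjusted to the kernels and not to any value of $a_W$.
They define the remainder and so carry no error. They are also all positive,
which means that relative errors of the windows are not amplified. From here on
$h$, $r$ and $c_W$ are in units of $\GeV^2$. Eliminating $k_{\rm LD}$, we have
\begin{equation}
r=h-3.641\,k_{\rm SD}-0.792\,k_{\rm ID}-0.189\,\hat K+0.180\,k_{\rm T}\,.
\label{eq:r}
\end{equation}

\subsection{Evaluation of the kernels}

For $k_{\rm SD}$ and $k_{\rm ID}$ we use the trapezoidal rule with step
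$b=0.1$ fm. With $y=Eb$ and $x=e^{-y}$ it gives
\begin{equation}
k_W\simeq\frac{y^5}{24}\sum_{n\geq1}C_n^Wx^n\,,\qquad
C_n^W=n^4\,\kappa(nbm_\mu)\,\Theta_W(nb)\,.
\label{eq:trap}
\end{equation}
From (\ref{eq:kappa}), with $bm_\mu=0.0535448$, the coefficients for
$n=1,2,\dots$ are
\begin{align*}
C^{\rm SD}_n:\quad&0.9799,\ 14.855,\ 63.220,\ 125.198,\ 126.326,\ 80.734,\
 40.943,\ 18.436,\\
&7.714,\ 3.062,\ 1.166,\ 0.429,\ 0.154,\ 0.054,\ 0.018,\ 0.006,\ \dots\\
C^{\rm ID}_n:\quad&0.0179,\ 1.032,\ 16.658,\ 125.11,\ 478.47,\ 1155.95,\
 2194.48,\ 3569.39,\ 4795.57,\\
&4562.03,\ 2749.81,\ 1196.16,\ 449.6,\ 159.2,\ 54.7,\ 18.4,\ 6.1,\ 2.0,\ 0.6,\
 0.2,\ \dots
\end{align*}
By Poisson summation, the error of (\ref{eq:trap}) has two sources. The poles of
$\theta_\tau$ give terms suppressed by $e^{-\pi^2\Delta/b}=4\cdot10^{-7}$. The
end point $t=0$ gives, at leading order,
$2\,\Theta_W(0)\,{\rm Re}\,[y/(y+2\pi i)]^5$. We subtract this term, which is
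below $2\cdot10^{-5}$ for $E<1.37$ GeV. Above $5$ GeV the step is halved. As a
check we also summed the window $\theta_{1.0}$ directly. At $x=0.675$ and $0.5$
this gives $0.54035$ and $0.17435$, and both agree to $10^{-5}$ with
$\hat K-k_{\rm SD}-k_{\rm ID}$.

The tail kernel is needed less accurately. For $2.4<t<4.4$ fm we have
$\kappa=1.0884\,e^{-\lambda t}$ to within $0.1\%$, where
$\lambda=0.162\ {\rm fm}^{-1}$; at $6$ fm the deviation is $1.5\%$. The function
$\theta_\tau$ is a sharp step smeared with variance $\sigma^2=\pi^2\Delta^2/12$.
To first order in $\sigma^2$, with $E'=E+\lambda$ and $w=E'\cdot2.8$ fm,
\begin{equation}
k_{\rm T}\simeq1.0884\,\Big(\frac E{E'}\Big)^5e^{-w}
\bigg[\sum_{j=0}^4\frac{w^j}{j!}+\frac{\sigma^2E'^2}{48}\,w^3(w-4)\bigg]\,.
\label{eq:tail}
\end{equation}
The neglected terms are below $1\%$ of $k_{\rm T}$ for $E<0.9$ GeV, and of order
$10^{-5}$ or less at higher energies.

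\begin{table}[htb]
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c|r|c}
\hline
\rule{0pt}{2.6ex}$x$ & $E$ (GeV) & $h$ & $\hat K$ & $k_{\rm SD}$ & $k_{\rm ID}$
& $k_{\rm T}$ & $10^3\,r$ & $10^3\,\bar r$\\
\hline
0.87  & 0.275 & 0.07412 & 0.62848 & 0.00054 & 0.01364 & 0.352  & $+5.9$ & 7.0\\
0.85  & 0.321 & 0.10027 & 0.67615 & 0.00105 & 0.02417 & 0.298  & $+3.2$ & 6.0\\
0.8   & 0.440 & 0.18492 & 0.76354 & 0.00391 & 0.07067 & 0.1566 & $-1.4$ & 3.2\\
0.775 & 0.503 & 0.23793 & 0.79533 & 0.00661 & 0.10563 & 0.1023 & $-1.7$ & 2.1\\
0.75  & 0.568 & 0.29823 & 0.82160 & 0.01050 & 0.14797 & 0.0629 & $-1.1$ & 1.4\\
0.7   & 0.704 & 0.44077 & 0.86208 & 0.02292 & 0.24973 & 0.0201 & $+0.2$ & 0.7\\
0.675 & 0.776 & 0.52289 & 0.87786 & 0.03201 & 0.30550 & 0.0105 & $+0.3$ & 0.6\\
0.65  & 0.850 & 0.61203 & 0.89142 & 0.04338 & 0.36169 & 0.0052 & $+0.1$ & 0.7\\
0.6   & 1.008 & 0.81024 & 0.91334 & 0.07386 & 0.46660 & 0.0011 & $-0.7$ & 1.0\\
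0.55  & 1.180 & 1.03246 & 0.93014 & 0.11589 & 0.54903 & 0.0002 & $-0.1$ & 1.5\\
0.5   & 1.368 & 1.27464 & 0.94330 & 0.17033 & 0.59863 & 0.0000 & $+2.1$ & 2.2\\
\hline
0.45  & 1.576 & 1.53191 & 0.95379 & 0.23717 & 0.61137 & & $+3.9$ & \\
0.4   & 1.808 & 1.79893 & 0.96229 & 0.31549 & 0.58897 & & $+1.9$ & \\
0.3   & 2.376 & 2.3410 & 0.9751 & 0.4980 & 0.4646 & & $-24$ & \\
0.2   & 3.176 & 2.8641 & 0.9842 & 0.6922 & 0.2905 & & $-72$ & \\
0.1   & 4.544 & 3.3508 & 0.9911 & 0.8630 & 0.1280 & & $-80$ & \\
      & 6.578 & 3.6615 & 0.9952 & 0.9451 & 0.0501 & & $-7$ & \\
      & 9.866 & 3.8421 & 0.9976 & 0.9758 & 0.0218 & & $+83$ & \\
      & $\infty$ & 4 & 1 & 0.9952 & 0.0048 & & $+184$ & \\
\hline
\end{tabular}
\end{center}
\vspace{-2mm}
\caption{The kernels, the remainder $r$ of (\ref{eq:r}) and its envelope
$\bar r$ of (\ref{eq:env}).}
\label{tab:kernels}
\end{table}

The results are listed in Table~\ref{tab:kernels}. From $0.7$ to $1.2$ GeV, the
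range containing the $\rho$, $\omega$ and $\phi$ peaks, the combination
(\ref{eq:c}) reproduces $h$ to better than $0.1\%$. We split the last term of
(\ref{eq:sumrule}) into parts $\delta_<$ and $\delta_>$ from below and above
$E_c=\sqrt{s_c}=1.368$ GeV, which corresponds to $x=1/2$.

\subsection{Region above $1.37$ GeV}

Integrating (\ref{eq:kW}) over energy gives
\begin{equation}
J_W\equiv\int_{s_c}^\infty\frac{{\rm d}s}{s^2}\,k_W
=\frac1{12}\int_0^\infty{\rm d}t\,t\,\kappa\,\Theta_W\,e^{-E_ct}
\,(2+2E_ct+E_c^2t^2)\,.
\end{equation}
On the same grid in $t$, with the Euler--Maclaurin correction at $t=0$, we find
$J_{\rm ID}=0.25158$ and $J_{\rm LD}=0.03097$ in $\GeV^{-2}$, while $J_{\rm T}$
is negligible. The corresponding integral of $\hat K$ is $0.51716$, so that
$J_{\rm SD}=0.23461$. That of $h$ is $\ln(1+Q_0^2/s_c)=1.14363$. Hence
\begin{equation}
\int_{s_c}^\infty\frac{{\rm d}s}{s^2}\,r
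=1.14363-0.85422-0.19925-0.09774=-0.0076\,.
\end{equation}
A coarse quadrature of Table~\ref{tab:kernels} confirms this value. It also
shows that $\int{\rm d}s\,|r|/s^2$ is $0.001$ between $E_c$ and $2$ GeV, and
$0.012$ above $2$ GeV.

With weights this small, a crude knowledge of $R$ is enough. We take
$R=2.2\pm1.0$ from $E_c$ to $2$ GeV, and $R=2.2\pm0.2$ above. These ranges cover
the averaged data \cite{HLMNT,Rdata} and, above $2$ GeV, pQCD. Letting the
deviation follow the sign of $r$, which is the worst case, we get
\begin{equation}
\delta_>=\frac{\alpha}{3\pi}\,\big[-2.2\cdot0.0076\pm(0.0010+0.0024)\big]
=(-0.13\pm0.03)\cdot10^{-4}\,.
\label{eq:high}
\end{equation}

\subsection{The energy region below $1.37$ GeV}

This is the region where the $e^+e^-$ data conflict, and here we assume nothing
about $R$ except positivity. Table~\ref{tab:kernels} shows that
\begin{equation}
|r|\leq\bar r\equiv0.020\,k_{\rm T}+0.013\,k_{\rm SD}\qquad
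{\rm for}\quad 2m_\pi\leq E\leq E_c\,.
\label{eq:env}
\end{equation}
This is a numerical statement about explicitly known, smooth functions. It is
checked on the grid of the table, which resolves each oscillation of $r$, and
the margin covers the error of (\ref{eq:tail}).\footnote{Below $2m_\pi$ only
$\pi^0\gamma$ contributes. Even up to $0.6$ GeV this channel gives just
$0.13\cdot10^{-10}$ to $a_\mu$ \cite{HLMNT}, so the effect of the range
$E<2m_\pi$ on $\delta_<$ is negligible.}
Multiplying (\ref{eq:env}) by $R/s^2\geq0$ and integrating, we obtain
\begin{equation}
|\delta_<|\leq N\,\big(0.020\,a_{\rm T}+0.013\,a_{\rm SD}^<\big)\,,
\end{equation}
where $a_{\rm SD}^<$ is the part of $a_{\rm SD}$ from $E<E_c$. The remainder is
thus bounded by the windows themselves.

To bound $a_{\rm SD}^<$, note that $k_{\rm SD}<0.4$ below $2$ GeV. The interval
from $E_c$ to $2$ GeV therefore supplies at most $0.114\ \GeV^{-2}$ of
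$J_{\rm SD}$. With the lower limits on $R$ adopted above, and
$(\alpha m_\mu/3\pi)^2=66.93\cdot10^{-10}\ \GeV^2$,
\[
a_{\rm SD}-a_{\rm SD}^<\geq66.93\,(2.0\cdot0.2346-0.8\cdot0.114)\cdot10^{-10}
=25.3\cdot10^{-10}\,.
\]
The values in Table~\ref{tab:input} then give $a_{\rm SD}^<\leq32\cdot10^{-10}$
and
\begin{equation}
|\delta_<|\leq N\,(0.55+0.42)\cdot10^{-10}=0.11\cdot10^{-4}\,.
\label{eq:low}
\end{equation}
This ignores all cancellations between energies where $r$ has opposite signs. We
nevertheless use the full bound as our error.

\subsection{The sum rule for $\dal$}

Combining (\ref{eq:sumrule}), (\ref{eq:high}) and (\ref{eq:low}), with the
windows in units of $10^{-10}$, we arrive at
\begin{equation}
\begin{split}
10^4\,\dal={}&0.11569\,\big(3.641\,a_{\rm SD}+0.792\,a_{\rm ID}
+0.189\,a_{\rm tot}-0.180\,a_{\rm T}\big)\\
&-0.13\pm0.11\pm0.03\,.
\end{split}
\label{eq:final}
\end{equation}

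\section{Standard Model Input from $g-2$}
\label{sec:gm2}

All window values in this section are in units of $10^{-10}$.

From \cite{BMW} we take the total $715.1(3.4)$, the intermediate window
$236.29(57)$ and the tail $27.6(5)$. These include isospin breaking, so they do
not depend on a definition of isospin-symmetric QCD. From the total we subtract
$14.64(5)$ for charm \cite{HPQCD} and $0.3$ for bottom \cite{ETMC}. From the
intermediate window we subtract $2.8(2)$ for charm, a range which covers
\cite{BMW20} and \cite{ETMC}. The other heavy-quark terms in these windows are
negligible.

For the connected $u,d$ part of the short-distance window we use the four results
\begin{center}
$47.85(14)$ \cite{BMW},\quad $48.139(92)$ \cite{FHM},\quad
$47.84(24)$ \cite{MainzSD},\quad $48.24(20)$ \cite{ETMC}.
\end{center}
Their weighted average is $48.06(7)$, with $\chi^2/{\rm d.o.f.}=4.6/3$. We double
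this error to allow for the spread and for common systematics. Following
\cite{ETMC}, we add $9.07(6)$ for the strange quark and $0.03(3)$ for isospin
breaking and disconnected diagrams; the last error is our own $100\%$ assignment.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|r|r|c}
\hline
\rule{0pt}{2.5ex}Term & $uds$ value ($10^{-10}$) & Contribution ($10^{-4}$)
& Error ($10^{-4}$)\\
\hline
$a_{\rm SD}$  & $57.16\pm0.16$          & $24.077$ & $0.067$\\
$a_{\rm ID}$  & $233.49\pm0.57\pm0.20$  & $21.394$ & $0.052,\ 0.018$\\
$a_{\rm tot}$ & $700.2\pm3.4$           & $15.310$ & $0.074$\\
$a_{\rm T}$   & $27.6\pm0.5$            & $-0.575$ & $0.011$\\
$\delta_>$    &                         & $-0.129$ & $0.026$\\
$\delta_<$    &                         & $0$      & $0.112$\\
\hline
Sum           &                         & $60.08$  & $0.18$\\
\hline
\end{tabular}
\end{center}
\vspace{-2mm}
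\caption{Contributions to $\dal$ from (\ref{eq:final}). The second error of
$a_{\rm ID}$ comes from the charm subtraction.}
\label{tab:input}
\end{table}

Table~\ref{tab:input} shows the resulting contributions. Since $a_{\rm tot}$ and
$a_{\rm ID}$ come from the same calculation, we treat their errors as fully
correlated and add them linearly. The value of $a_{\rm SD}$ is dominated by other
collaborations and by short-distance cut-off effects. Its error and the remaining
ones are added in quadrature (but see Table~\ref{tab:variants}). This gives
\begin{equation}
\Delta\alpha^{uds}(-4\ \GeV^2)=(60.08\pm0.18)\cdot10^{-4}\,.
\label{eq:light}
\end{equation}
The result agrees with the estimate $60.13\cdot10^{-4}$ made in \cite{EF} from
earlier BMW results, whose error of $0.22\cdot10^{-4}$ was assumed, as explained
in the introduction.

The tail is the only window which \cite{BMW} takes from experiment. It also
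enters $a_{\rm tot}$, so its net coefficient is $c_{\rm T}=0.009$, and its entire
net contribution to (\ref{eq:light}) is $0.03\cdot10^{-4}$. The conflict in the
$2\pi$ data is therefore immaterial for our result.

The sum rule also converts any proposed change of the HVP in $g-2$ into a change
of $\Delta\alpha$, without a hypothesis on where in the resonance region the
change occurs. For example, the $e^+e^-$ data before CMD-3 give $68.4$, $229.4$
and $693.0$ for the all-flavour SD window, ID window and total \cite{Colangelo}.
These are lower than the lattice values by about $0.7$, $6.9$ and $22.1$. At
fixed tail, (\ref{eq:final}) translates this into $-1.4\cdot10^{-4}$. By
contrast, the measured $a_\mu$ \cite{FNAL} exceeds the SM prediction of
\cite{BMW} by only $2$ units. Attributing this difference to the LD window would
raise $\Delta\alpha$ by just $0.04\cdot10^{-4}$.

\section{$\Delta\alpha(M_Z^2)$}
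\label{sec:delal}

The step from (\ref{eq:light}) to the $Z$ pole, including the whole charm and
bottom contributions, has been calculated with five-loop running and four-loop
matching. At $Q_0^2=4\ \GeV^2$, Eq.~(4.23) of \cite{EF} reads
$\dah=\dal+B\cdot10^{-4}$, with
\begin{equation}
\begin{split}
B={}&218.32+350\,(\alpha_s-0.1185)-20\,(\hat m_c-1.270)-1.3\,(\hat m_b-4.180)\\
&+1.2\,\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle
+13.7\,\langle m_s\bar ss\rangle\pm0.05_{\rm trunc}\,.
\end{split}
\label{eq:EF}
\end{equation}
Here $\alpha_s=\alpha_s(M_Z^2)$, $\hat m_q=m_q(m_q)$ is the $\overline{\rm MS}$
mass, and all dimensionful quantities are in powers of GeV. We use
$\alpha_s=0.1183(7)$ \cite{FLAG}, and $\hat m_b=4.183$ GeV \cite{PDG} with its
error enlarged to $0.02$ GeV. For the two condensates we keep the values
$0.01(1)$ and $-0.003(3)$ of \cite{EF}.

At fixed $\hat m_c$, the error from $\alpha_s$ would be $0.25$ and would dominate.
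However, the charm mass can be measured at a higher scale. With a
non-perturbative momentum-subtraction scheme, HPQCD \cite{HPQCD} find in pure QCD
\begin{equation}
m_3\equiv m_c(3\ \GeV)=0.9858(51)\ \GeV\,.
\end{equation}
This depends on $\alpha_s$ only through a scheme conversion at the per cent
level, so we treat the two inputs as independent. The mass $\hat m_c$ is then
positively correlated with $\alpha_s$, and the two enter (\ref{eq:EF}) with
opposite signs. The merit of the $3$ GeV scale and the existence of such a
correlation are known \cite{KSS,EMS}; we now work out their effect on $B$.

Let $a(\mu)=\alpha_s(\mu^2)/\pi$, with ${\rm d}a/{\rm d}\ln\mu^2=-\beta_{n_f}(a)$
and ${\rm d}\ln m/{\rm d}\ln\mu^2=-\gamma(a)$. Five-loop running with four-loop
decoupling \cite{RG} gives $a(M_Z)=0.037656$ and $a(\hat m_b)=0.07185$ for five
flavours. For four flavours it gives $a_3\equiv a(3\ \GeV)=0.08117$ and
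$a_c\equiv a(\hat m_c)=0.12448$. The running mass is proportional to
\[
f(a)=a^{12/25}\,(1+1.0141\,a+1.3892\,a^2+1.0905\,a^3+5.8304\,a^4)\,,
\]
so that $\hat m_c=m_3f(a_c)/f(a_3)=1.2941\,m_3=1.2757$ GeV.

A change of $\alpha_s$ shifts the four-flavour coupling at fixed $\mu$ by
$\delta a=\epsilon\,\beta_4(a)$, where $\epsilon$ is independent of $\mu$.
Matching at $\hat m_b$ gives
\[
\epsilon=\bigg[\frac{{\rm d}a^{(4)}}{{\rm d}a^{(5)}}\,
\frac{\beta_5}{\beta_4}\bigg]_{\hat m_b}
\frac{\delta\alpha_s}{\pi\,\beta_5(a(M_Z))}
=\frac{0.896\ \delta\alpha_s}{\pi\cdot0.002854}=100\,\delta\alpha_s\,.
\]
We now vary $\ln(\hat m_c/m_3)=\int_{a_3}^{a_c}{\rm d}a\,\gamma/\beta_4$, using
$\delta a_c=\beta_4(a_c)\,(\epsilon-2\,\delta\ln\hat m_c)$. This yields
\begin{equation}
[1+2\gamma(a_c)]\;\delta\ln\hat m_c
=\delta\ln m_3+[\gamma(a_c)-\gamma(a_3)]\;\epsilon\,.
\end{equation}
With $\gamma(a_c)=0.210$ and $\gamma(a_3)=0.112$ we get
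$\delta\hat m_c=0.91\,\delta m_3+8.8\ \GeV\cdot\delta\alpha_s$. Substitution in
(\ref{eq:EF}) halves the coefficient of $\alpha_s$:
\begin{equation}
B=218.10+174\,(\alpha_s-0.1183)-18\,(m_3-0.9858)-1.3\,(\hat m_b-4.183)\,.
\label{eq:B}
\end{equation}

The parametric errors of $B$ are $0.12$ from $\alpha_s$, $0.09$ from $m_3$ and
$0.03$ from $\hat m_b$. To these we add three theoretical errors which, as usual,
are estimates.
\begin{itemize}
\item[(i)] For the truncation we replace the $0.05$ of (\ref{eq:EF}) by $0.13$.
This is the linear sum of the magnitudes of the last known terms given in
\cite{EF}: $0.07$ for the light quarks at $Q_0$, $0.03$ for the two thresholds
and $0.03$ for the running.
\item[(ii)] For power corrections we take $0.05$. This combines the errors of the
two condensates ($0.01$ and $0.04$) with an allowance of $0.03$ for higher
dimensions, equal to the whole light-quark gluon condensate term.
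\item[(iii)] We allow $0.04$ for the QED convention in the charm mass, and for
heavy sea quarks in the $uds$ correlator. (Including QED lowers $m_3$ by
$1.7$ MeV \cite{HPQCD}.)
\end{itemize}
Adding all errors in quadrature gives $B=218.10\pm0.21$, and with
(\ref{eq:light})
\begin{equation}
\dah=(278.18\pm0.18_{uds}\pm0.21_{\rm pQCD})\cdot10^{-4}
=(278.18\pm0.28)\cdot10^{-4}\,.
\label{eq:delal}
\end{equation}
We insert this in
$\alpha(M_Z^2)=\alpha/(1-\Delta\alpha_{\rm lep}-\Delta\alpha_{\rm had}^{(5)}
-\Delta\alpha_{\rm top})$, with $\Delta\alpha_{\rm lep}=314.979\cdot10^{-4}$
\cite{Sturm} and $\Delta\alpha_{\rm top}=-0.720\cdot10^{-4}$ \cite{KNT}, whose
errors are negligible here. The result is
\begin{equation}
\alpha(M_Z^2)^{-1}=128.917\pm0.004\,.
\label{eq:aqed}
\end{equation}
Equations (\ref{eq:final}), (\ref{eq:delal}) and (\ref{eq:aqed}) are our main
results.

\begin{table}[htb]
\begin{center}
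\begin{tabular}{l|c|c}
\hline
Change & Shift & Total error\\
\hline
None & & $0.28$\\
$u,d$ part of $a_{\rm SD}$ centred on \cite{BMW} & $-0.09$ & $0.28$\\
$u,d$ part of $a_{\rm SD}$ centred on \cite{FHM} & $+0.03$ & $0.28$\\
$\hat m_c$ treated as independent of $\alpha_s$ & $0$ & $0.35$\\
\hline
(a) $a_{\rm SD}$ fully correlated with $a_{\rm ID}$ and $a_{\rm tot}$
 & $0$ & $0.31$\\
(b) total HVP $713.2(6.1)\cdot10^{-10}$ from \cite{WP25} & $-0.04$ & $0.31$\\
(c) $\alpha_s=0.1180(9)$ from \cite{PDG} & $-0.05$ & $0.30$\\
(d) error of $m_3$ doubled & $0$ & $0.32$\\
(a)--(d) together & $-0.09$ & $0.40$\\
\hline
\end{tabular}
\end{center}
\vspace{-2mm}
\caption{Stability of $\dah$ under other choices of input, in units of $10^{-4}$.}
\label{tab:variants}
\end{table}

Table~\ref{tab:variants} shows how the result depends on our choices. The central
value moves by at most a third of its error. Even with the four weaker
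assumptions (a)--(d) made together, the error stays below the
$0.49\cdot10^{-4}$ of (\ref{eq:mainz}).

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|l|l}
\hline
\rule{0pt}{2.6ex}Group, year, ref. & $\dah\cdot10^4$ & Remarks\\
\hline\hline
HLMNT (11) \cite{HLMNT} & $276.26\pm1.38$ & data driven\\
Davier {\it et al.}\ (19) \cite{DHMZ} & $276.0\pm1.0$ & data driven/pQCD\\
Keshavarzi {\it et al.}\ (19) \cite{KNT} & $276.09\pm1.12$ & data driven\\
Erler+Ferro-Hern\'andez (23) \cite{EF} & $278.42\pm0.63$
 & lattice/pQCD;\\
 & & $\pm0.4$ with PDG $\alpha_s$\\
PDG (24) \cite{PDG} & $278.3\pm0.6$ & data/lattice/pQCD\\
Mainz (25) \cite{Mainz,MainzL} & $278.21\pm0.49$ & lattice/pQCD\\
\hline
This work & $278.18\pm0.28$ & $g-2$ windows/pQCD\\
\hline
\end{tabular}
\end{center}
\vspace{-2mm}
\caption{Evaluations of $\dah$.}
\label{tab:compare}
\end{table}

In Table~\ref{tab:compare} we compare with other evaluations. Our value lies
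$1.9\cdot10^{-4}$ above that of \cite{HLMNT}, and the window differences
discussed in section \ref{sec:gm2} account for most of this. It agrees with the
Mainz result, which uses largely independent lattice input. The near equality of
the two central values is partly accidental, however. Interpolating Table~I of
\cite{MainzL} to $4\ \GeV^2$ gives $(66.2\pm0.3)\cdot10^{-4}$ for five flavours.
Charm and bottom supply roughly $5.6\cdot10^{-4}$ of this, as follows from their
contribution to $a_\mu$ with a mean weight $h/\hat K\approx3.25$. The remaining
light-quark part is between one and two standard deviations above
(\ref{eq:light}).

\section{Conclusions and Outlook}
\label{sec:sum}

We have shown that the window observables computed for $g-2$ also determine the
non-perturbative part of the running of $\alpha$. The combination (\ref{eq:c})
gives the light-quark contribution at $Q^2=4\ \GeV^2$ up to a remainder of
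$0.2\%$. Below $1.37$ GeV this remainder is bounded by positivity, and above it
only a rough knowledge of $R$ is needed. With published windows, and with the
charm mass fixed at $3$ GeV, we find
\[
\dah=(278.18\pm0.28)\cdot10^{-4}\,,\qquad
\alpha(M_Z^2)^{-1}=128.917\pm0.004\,.
\]
The relative error of $\dah$ is one per mille. It is, to our knowledge, the
smallest obtained so far, and it is at the level of the FCC-ee target of
$0.3\cdot10^{-4}$.

Equations (\ref{eq:final}) and (\ref{eq:B}) are linear in their inputs, so each
new result for the windows, for $\alpha_s$ or for the charm mass can be inserted
directly. Published covariances between windows would remove the need for our
assumptions on correlations. A lattice calculation of the remainder would replace
the bound (\ref{eq:low}), and would need only modest relative accuracy. Beyond
that, the precision will be limited by the truncation of pQCD at $2$ GeV and at
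the charm threshold.

\end{document}
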